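\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{BStheorem}{Bona-Smith Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\title[KdV spatial analyticity via conservation laws]{A short proof of lower bounds on the radius of spatial analyticity for the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound of Selberg and da Silva for the radius of spatial analyticity of solutions to the Korteweg-de Vries equation on the line. The proof rests on the classical polynomial conservation laws, and it shows that the radius in fact stays bounded away from zero for all time.
\end{abstract}

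\maketitle

\section{Introduction}

We study real-valued solutions to the Cauchy problem for the Korteweg-de Vries (KdV) equation
\begin{equation}\label{kdv}
\begin{cases}
u_t + u_{xxx} + u u_x = 0, \qquad t,x \in \R,\\
u(x,0) = u_0(x),
\end{cases}
\end{equation}
with data in the Gevrey-type space $G^{\sigma,s}$, $\sigma>0$, whose norm is
\[
\norm{f}_{G^{\sigma,s}} = \bigl\| e^{\sigma|\xi|}(1+|\xi|)^s \hat f(\xi) \bigr\|_{L^2_\xi(\R)}.
\]
By the Paley-Wiener theorem, such data extend holomorphically to the strip $|\operatorname{Im} x|<\sigma$. They also belong to $H^\infty=\bigcap_n H^n$, so existence and uniqueness are covered by the following classical fact \cite{BS,Kato}. It is the only result on KdV that our proofs take from the literature.

\begin{BStheorem}
For real-valued $u_0\in H^\infty$, the problem \eqref{kdv} has a solution $u$ which belongs to $C^1(\R,H^n)$ for every $n$. On any time interval containing $0$, it is the only solution that is continuous with values in $H^3$.
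\end{BStheorem}

From now on $u$ denotes this solution. The question is how much of the initial strip of analyticity survives at time $t$.

For short times none of it is lost. This was shown by Gruji\'c and Kalisch \cite{GK} for $s\ge0$, and by Selberg and da Silva \cite{SdS} for $s>-3/4$. For large times, Bona, Gruji\'c and Kalisch \cite{BGK} bounded the radius from below by $ct^{-12}$, and the main theorem of \cite{SdS} improves this to $ct^{-4/3-\varepsilon}$. Tesfahun \cite{Tes} removed the $\varepsilon$, and Huang and Wang \cite{HW} reached $ct^{-1/4}$, which is the best rate we know of on the line; see also the account in \cite{AK}. All these proofs rely on multilinear dispersive estimates in Bourgain spaces, such as the bilinear estimate of Kenig, Ponce and Vega \cite{KPV}. On the circle, Kappeler and P\"oschel \cite{KP} obtained a bound independent of time by means of global Birkhoff coordinates. Y.~Wang \cite{Wang} did so for small periodic solutions of the Benjamin-Ono equation, and records the conjecture that integrability keeps the radius from vanishing for KdV.

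Our first result concerns short times.

\begin{thm}\label{local}
Let $\sigma>0$, $s>-3/2$ and $u_0\in G^{\sigma,s}$. Then $u\in C([-\delta,\delta],G^{\sigma,s})$ for some $\delta>0$.
\end{thm}

The second and main result covers all times.

\begin{thm}\label{global}
Let $\sigma_0>0$, $s>-3/2$ and $u_0\in G^{\sigma_0,s}$. There is a $\sigma_*>0$, depending only on $\sigma_0$, $s$ and $\norm{u_0}_{G^{\sigma_0,s}}$, such that $u$ is a bounded continuous function from $\R$ to $G^{\sigma_*,s}$. Moreover, for each $p>0$ there is a $c=c(u_0,\sigma_0,s,p)>0$ such that for all $T>0$,
\[
u\in C\bigl([-T,T],G^{\sigma(T),s}\bigr),\qquad \sigma(T)=\min\{\sigma_0,cT^{-p}\}.
\]
\end{thm}

For $s>-3/4$ and $p=4/3+\varepsilon$, the last assertion is the main theorem of Selberg and da Silva \cite[Theorem 2]{SdS}; by uniqueness, their solution is $u$.

The idea of the proof is as follows. For each $n$, KdV has a conserved quantity which equals $\norm{\partial_x^nu}_{L^2}^2$ up to terms of degree three and higher. The square of the Gevrey norm is equivalent to a weighted sum of the numbers $\norm{\partial_x^nu}_{L^2}^2$. We bound the higher order terms by one formula valid for all $n$, and sum. This gives an approximate conservation law whose error does not grow with the length of the time interval, and both theorems follow from it by a continuity argument. No Bourgain spaces, dispersive estimates, contraction argument or iteration in time are needed. The price is that the argument, unlike that of \cite{SdS}, depends on integrability.

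Several ingredients are borrowed. The conserved quantities are generated by Gardner's transformation \cite{MGK}. Approximating an analytic norm by finite sums of Sobolev norms goes back to Kato and Masuda \cite{KM}. Huang and Wang \cite{HW} expanded the weight $\cosh(\sigma\xi)$ in powers of $\xi$ and added a cubic and a quartic correction to the energy; our argument can be viewed as adding the corrections of all orders at once. In Sobolev spaces, conserved multilinear series dominated by their quadratic term were used by Koch and Tataru \cite{KT} and by Killip, Vi\c{s}an and Zhang \cite{KVZ}.

Section \ref{spaces} introduces the norms, and section \ref{multilinear} contains the bound on the conserved quantities. The approximate conservation law is derived in section \ref{conlaw}. Theorems \ref{local} and \ref{global} are proved in sections \ref{localtheory} and \ref{globaltheory}.

\section{Function spaces}\label{spaces}

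We will use the obvious continuous embedding
\begin{equation}\label{embedding}
G^{\sigma,s}\subset G^{\sigma',s'}\qquad\text{for $0<\sigma'<\sigma$ and $s,s'\in\R$.}
\end{equation}
Fix $\sigma>0$ and $s\in\R$. Constants denoted by $C$ or implied by $\sim$ may depend on $\sigma$ and $s$, but never on the indices $k$, $n$, $N$. For $N\in\mathbb N\cup\{\infty\}$ set
\[
M_N(f)=\sum_{n=0}^N\mu_n\norm{\partial_x^nf}_{L^2}^2,\qquad \mu_n=(n+1)^{2s}\frac{(2\sigma)^{2n}}{(2n)!}.
\]
To describe $M_N$ on the Fourier side, we truncate $\cosh(2\sigma\xi)$ and $1+|\xi|$:
\[
h_N(\xi)=\sum_{n=0}^N\frac{(2\sigma\xi)^{2n}}{(2n)!},\qquad \rho_N(\xi)=1+\min(|\xi|,N).
\]

\begin{lem}\label{weights}
For $\alpha,\beta,\xi,q\in\R$ we have, with implied constants depending on $\sigma$ and $q$,
\begin{gather}
\label{submult}
h_N(\alpha+\beta)\le 2h_N(\alpha)h_N(\beta),\\
\label{moment}
\sum_{n=0}^N(n+1)^q\frac{(2\sigma\xi)^{2n}}{(2n)!}\sim\rho_N(\xi)^qh_N(\xi).
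\end{gather}
\end{lem}

\begin{proof}
For \eqref{submult}, apply the binomial theorem to $h_N(\alpha+\beta)+h_N(\alpha-\beta)$. The odd powers cancel, and what remains is part of the expansion of $2h_N(\alpha)h_N(\beta)$.

For \eqref{moment}, write $\rho=\rho_N(\xi)$. The terms $b_n$ of the sum satisfy $b_{n+1}\sim b_n\xi^2/(n+1)^2$. So if $L=L(\sigma,q)$ is large and $n<N$, then $b_{n+1}\ge2b_n$ when $n+1<\rho/L$, and $b_{n+1}\le b_n/2$ when $n+2>L\rho$. The sum is therefore comparable to its part with $\rho/L\le n+1\le L\rho$. The same holds for $h_N(\xi)$, and in this range $(n+1)^q\sim\rho^q$.
\end{proof}

By \eqref{moment} and Plancherel's theorem,
\begin{equation}\label{equiv}
M_N(f)\sim\bigl\|\rho_N^s\,h_N^{1/2}\hat f\,\bigr\|_{L^2}^2,\qquad\text{and in particular}\qquad M_\infty(f)\sim\norm{f}_{G^{\sigma,s}}^2.
\end{equation}

\section{Multilinear estimates}\label{multilinear}

We first recall the conserved quantities of \cite{MGK}. Let $\lambda$ be a formal variable, and let $J=(1+\lambda\partial_x)^{-1}=\sum_{j\ge0}(-\lambda\partial_x)^j$. For real-valued $f\in H^\infty$, the equation
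\begin{equation}\label{gardner}
w=J\Bigl(f+\frac{\lambda^2}6w^2\Bigr)
\end{equation}
recursively determines a formal power series $w$ in $\lambda$ with coefficients in $H^\infty$. Define $E_n(f)$ to be $(-1)^n$ times the coefficient of $\lambda^{2n}$ in $\int w^2\,dx$.

If $f=u(t)$, then $u=w+\lambda w_x-\lambda^2w^2/6$, and substitution gives Gardner's identity
\[
u_t+u_{xxx}+uu_x=\Bigl(1+\lambda\partial_x-\frac{\lambda^2}3w\Bigr)\Bigl(w_t+w_{xxx}+ww_x-\frac{\lambda^2}6w^2w_x\Bigr).
\]
The first factor is injective on formal power series, so the second vanishes. Multiplying it by $w$ and integrating in $x$, we find that
\begin{equation}\label{conserved}
E_n(u(t))=E_n(u_0)\qquad\text{for all $n\ge0$ and $t\in\R$.}
\end{equation}

The expansion of $E_n$ is indexed by \emph{binary trees}, by which we mean trees whose vertices have degree one (the leaves) or three. Such a tree with $k$ leaves has $2k-3$ edges. Suppose that the leaves carry frequencies $\xi_1,\dots,\xi_k$ with sum zero. Each edge $e$ splits the leaves into two groups, and we denote the sums of the frequencies in these groups by $\pm\eta_e$, where $\eta_e\ge0$. Put
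\[
\Xi=\frac12\sum_{j=1}^k|\xi_j|=\sum_{\xi_j>0}|\xi_j|=\sum_{\xi_j<0}|\xi_j|,\qquad R=k+\Xi.
\]
Then $\eta_e\le\Xi$. The next lemma says that few of the $\eta_e$ can be close to $\Xi$.

\begin{lem}\label{gaps}
Let $k\ge3$, and number the leaves so that $|\xi_1|\ge\dots\ge|\xi_k|$. Let $d_1\ge\dots\ge d_{2k-3}$ be the numbers $R-\eta_e$ in decreasing order. Then
\[
d_1\ge R/3\qquad\text{and}\qquad d_{2l-5}\ge d_{2l-4}\ge k+|\xi_l|\quad\text{for $3\le l\le k$.}
\]
\end{lem}

\begin{proof}
The edge ending at leaf $k$ has $\eta_e=|\xi_k|\le2\Xi/3$, which gives the first bound. For any edge $e$, if $I$ is the group with sum $\eta_e$, then
\[
\Xi-\eta_e=\sum_{j\in I,\ \xi_j<0}|\xi_j|+\sum_{j\notin I,\ \xi_j>0}|\xi_j|.
\]
Hence $\Xi-\eta_e\ge|\xi_l|$ unless $e$ splits the leaves $1,\dots,l$ according to the signs of their frequencies. These leaves span a subtree, which becomes a binary tree with $l$ leaves once its vertices of degree two are suppressed. So the edges split them in $2l-3$ different nontrivial ways, and at most one of these is the splitting by sign. Thus at least $2l-4$ edges have $R-\eta_e\ge k+|\xi_l|$.
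\end{proof}

We can now bound all the $E_n$ at once. Let $\Gamma_k$ be the part of the hyperplane $\xi_1+\dots+\xi_k=0$ on which $|\xi_1|\ge|\xi_2|\ge|\xi_l|$ for all $l\ge3$, equipped with the measure $d\xi_2\cdots d\xi_k$.

\begin{lem}\label{remainder}
For $0\le\theta\le1$, $n\ge0$ and real-valued $f\in H^\infty$,
\[
\bigl|E_n(f)-\norm{\partial_x^nf}_{L^2}^2\bigr|\le\sum_{k\ge3}C^k\int_{\Gamma_k}R^{2n-\theta}\,|\hat f(\xi_1)\hat f(\xi_2)|\prod_{l=3}^k\frac{|\hat f(\xi_l)|}{(k+|\xi_l|)^{2-\theta}}.
\]
\end{lem}

\begin{proof}
Iterating \eqref{gardner} gives
\[
w^2=Jf\cdot Jf+\frac{\lambda^2}6\bigl[Jf\cdot J(Jf\cdot Jf)+J(Jf\cdot Jf)\cdot Jf\bigr]+\cdots.
\]
The part of degree $k$ in $f$ is $(\lambda^2/6)^{k-2}$ times a sum over the ways of bracketing a product of $k$ factors, of which there are at most $4^k$. In each term, $J$ is applied to every factor and every bracket. The quadratic part contributes
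\[
\frac1{2\pi}\int\frac{|\hat f(\xi)|^2}{1+\lambda^2\xi^2}\,d\xi=\sum_{n\ge0}(-1)^n\lambda^{2n}\norm{\partial_x^nf}_{L^2}^2
\]
to $\int w^2\,dx$, and so it contributes $\norm{\partial_x^nf}_{L^2}^2$ to $E_n(f)$.

Now fix a bracketing with $k\ge3$. Draw it as a tree, with the factors as leaves and one edge for each $J$, and join the two outermost edges into one. The result is a binary tree. The integral in $x$ of the corresponding term is
\[
(2\pi)^{1-k}\,6^{2-k}\int_{\xi_1+\dots+\xi_k=0}\lambda^{2k-4}\prod_em_e\prod_{j=1}^k\hat f(\xi_j),
\]
where $m_e=(1+\lambda^2\eta_e^2)^{-1}$ for the joined edge and $m_e=(1\pm i\lambda\eta_e)^{-1}$ for the others. In both cases the coefficient of $\lambda^j$ in $m_e$ has modulus at most $\eta_e^j$.

Order the frequencies and the edges as in Lemma \ref{gaps}, and put $r_i=1-d_i/R\in[0,1)$; these are the ratios $\eta_e/R$. The coefficient of $\lambda^{2n}$ in $\lambda^{2k-4}\prod_em_e$ has modulus at most
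\[
R^{2n-2k+4}\sum_{j_1+\dots+j_{2k-3}=2n-2k+4}\ \prod_{i=1}^{2k-3}r_i^{j_i}
\le R^{2n-2k+4}\prod_{i=1}^{2k-4}\frac1{1-r_i}=\frac{R^{2n}}{d_1\cdots d_{2k-4}}.
\]
Here we bounded the last factor by $1$ and summed freely over the other exponents. Lemma \ref{gaps} gives $d_1\ge(R/3)^\theta(k+|\xi_3|)^{1-\theta}$, and therefore
\[
d_1\cdots d_{2k-4}\ge\frac{R^\theta}3\prod_{l=3}^k(k+|\xi_l|)^{2-\theta}.
\]
This bound does not depend on the tree, and it is symmetric in $\xi_3,\dots,\xi_k$. Summing over the bracketings and over the $k(k-1)$ possible positions of the two largest frequencies, we obtain the lemma.
\end{proof}

\section{Approximate conservation law}\label{conlaw}

Write $a_n(t)=\norm{\partial_x^nu(t)}_{L^2}^2$. We now sum Lemma \ref{remainder} over $n$. The extra weight $(n+1)^\theta$ in the following estimate is what allows large data in Theorem \ref{local}.

\begin{thm}\label{approx}
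Let $\sigma>0$ and $s>-3/2$. There exist $\theta>0$ and an increasing function $\Phi\colon[0,\infty)\to[0,\infty)$, with $\Phi(X)=O(X^{3/2})$ as $X\to0$, such that for all $u_0\in H^\infty$, $t\in\R$ and $N<\infty$,
\[
\sum_{n=0}^N(n+1)^\theta\mu_n|a_n(t)-a_n(0)|\le\Phi\bigl(M_N(u(t))\bigr)+\Phi\bigl(M_N(u_0)\bigr).
\]
\end{thm}

\begin{proof}
Define $\theta\in(0,3/4]$ by $\max(0,-s)=3/2-2\theta$. In view of \eqref{conserved}, it is enough to show that
\begin{equation}\label{static}
\sum_{n=0}^N(n+1)^\theta\mu_n\bigl|E_n(f)-\norm{\partial_x^nf}_{L^2}^2\bigr|\le\Phi(M_N(f)).
\end{equation}
We drop the subscript from $h_N$ and $\rho_N$. By \eqref{moment} and the inequality $\rho(R)\le2R$,
\[
\sum_{n=0}^N(n+1)^\theta\mu_nR^{2n-\theta}\le C\rho(R)^{2s}h(R).
\]
On $\Gamma_k$ we have $|\xi_j|\le R\le k+k|\xi_j|$ for $j=1,2$, hence
\[
\rho(R)^{2s}\le C^k\rho(\xi_1)^s\rho(\xi_2)^s.
\]
Next, apply \eqref{submult} to each of the expressions $\Xi=\sum_{\xi_j>0}|\xi_j|$ and $\Xi=\sum_{\xi_j<0}|\xi_j|$, and take the geometric mean of the two bounds. This gives
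\[
h(R)\le2e^{2\sigma k}h(\Xi)\le C^k\prod_{j=1}^kh(\xi_j)^{1/2}.
\]

Let $F=\rho^sh^{1/2}|\hat f|$, so that $\norm F_{L^2}^2\sim M_N(f)$ by \eqref{equiv}. Our choice of $\theta$ ensures that $\rho(\xi)^{-s}\le(k+|\xi|)^{3/2-2\theta}$. Combining these estimates with Lemma \ref{remainder}, we bound the left side of \eqref{static} by
\[
\sum_{k\ge3}C^k\int_{\Gamma_k}F(\xi_1)F(\xi_2)\prod_{l=3}^k\frac{F(\xi_l)}{(k+|\xi_l|)^{1/2+\theta}}
\le\sum_{k\ge3}C^k\norm F_{L^2}^2\bigl(\theta^{-1/2}k^{-\theta}\norm F_{L^2}\bigr)^{k-2}.
\]
The last step is the Cauchy-Schwarz inequality, first in $\xi_2$ and then in each of $\xi_3,\dots,\xi_k$. So \eqref{static} holds with $\Phi(X)=\sum_{k\ge3}C^kk^{-\theta k}X^{k/2}$, and this series converges for every $X$.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{localtheory}

Let $B=M_\infty(u_0)$, which is finite by \eqref{equiv}, and let $N<\infty$. At any time $t$ for which $M_N(u(t))\le B+1$, Theorem \ref{approx} gives
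\begin{equation}\label{tail}
\sum_{K<n\le N}\mu_n|a_n(t)-a_n(0)|\le2K^{-\theta}\Phi(B+1)\qquad\text{for all $K\ge1$.}
\end{equation}
Choose $K$ so that the right side is at most $1/4$. The functions $a_n$ are continuous, so we can then choose $\delta>0$ so that $\sum_{n\le K}\mu_n|a_n(t)-a_n(0)|\le1/4$ for $|t|\le\delta$. Neither choice depends on $N$. For $|t|\le\delta$ we conclude that
\[
M_N(u(t))\le B+1\quad\Longrightarrow\quad M_N(u(t))\le B+1/2.
\]
Since $M_N(u(t))$ is continuous in $t$ and is at most $B$ at $t=0$, it stays below $B+1$ on $[-\delta,\delta]$. Thus \eqref{tail} holds on this interval for every $N$, and
\[
\sup_{|t|\le\delta}\sum_{n>K}\mu_na_n(t)\le\sum_{n>K}\mu_na_n(0)+2K^{-\theta}\Phi(B+1)\longrightarrow0\qquad\text{as $K\to\infty$.}
\]
Together with the continuity of $u$ in each $H^n$, this shows that $M_\infty(u(t))$ is finite on $[-\delta,\delta]$, and that $M_\infty(u(t)-u(t'))\to0$ as $t'\to t$ in this interval. By \eqref{equiv}, the theorem is proved. \qed

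\begin{rem}
Theorem \ref{local} fails for $s<-3/2$. Take the two-soliton solution $u=12\partial_x^2\log\tau$, where $\tau=3\cosh(x-28t)+\cosh(3x-36t)$. Its datum $36\operatorname{sech}^2x$ lies in $G^{\pi/2,s}$ for all $s<-3/2$. For small $t\ne0$, the triple zero of $\tau$ at $x=i\pi/2$ splits into three zeros $i\pi/2+\zeta$ with $\zeta^3=-12t(1+o(1))$. One of them is a pole of $u(t)$ in the strip $|\operatorname{Im}x|<\pi/2$. The same example, with $\sigma_0$ slightly less than $\pi/2$, shows that one cannot always take $\sigma_*=\sigma_0$ in Theorem \ref{global}.
\end{rem}

\section{Proof of Theorem \ref{global}}\label{globaltheory}

As in \cite{SdS}, we first treat $s=0$ and then use the embedding \eqref{embedding}.

\subsection{The case $s=0$}
We claim that there are absolute constants $c_0,C_0>0$ such that, for every $\sigma>0$,
\begin{equation}\label{small}
\sigma^{3/2}\norm{u_0}_{G^{\sigma,0}}\le c_0\quad\Longrightarrow\quad\sup_{t\in\R}\norm{u(t)}_{G^{\sigma,0}}\le C_0\norm{u_0}_{G^{\sigma,0}}.
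\end{equation}
The function $v(x,t)=\sigma^2u(\sigma x,\sigma^3t)$ also solves KdV, and it satisfies $\norm{v(t)}_{G^{1,0}}=\sigma^{3/2}\norm{u(\sigma^3t)}_{G^{\sigma,0}}$. So we may assume $\sigma=1$, and also $u_0\ne0$.

Let $B=M_\infty(u_0)$. If $c_0$ is small enough, then $2\Phi(2B)\le B/2$. For $N<\infty$ and any $t\in\R$, Theorem \ref{approx} then yields
\[
M_N(u(t))\le2B\quad\Longrightarrow\quad M_N(u(t))\le B+2\Phi(2B)\le3B/2.
\]
By continuity, $M_N(u(t))\le2B$ for all $t$. Letting $N\to\infty$ and using \eqref{equiv}, we get \eqref{small}.

\subsection{The general case}
Let $u_0\in G^{\sigma_0,s}$. By \eqref{embedding}, for all $\sigma\le\sigma_0/2$ we have
\[
\norm{u_0}_{G^{\sigma,0}}\le\norm{u_0}_{G^{\sigma_0/2,0}}\le C_{\sigma_0,s}\norm{u_0}_{G^{\sigma_0,s}}.
\]
So the hypothesis of \eqref{small} holds for some $\sigma>0$ depending only on $\sigma_0$, $s$ and $\norm{u_0}_{G^{\sigma_0,s}}$. Put $\sigma_*=\sigma/4$. By \eqref{embedding} and the Cauchy-Schwarz inequality,
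\[
\norm f_{G^{\sigma_*,s}}\le C\norm f_{G^{\sigma/2,0}}\le C\norm f_{G^{\sigma,0}}^{1/2}\norm f_{L^2}^{1/2}.
\]
Since $u$ is bounded in $G^{\sigma,0}$ and continuous in $L^2$, it is bounded and continuous in $G^{\sigma_*,s}$ on all of $\R$.

Finally, let $\delta$ be the time given by Theorem \ref{local} for the radius $\sigma_0$, and set $c=\sigma_*\delta^p$. If $T\le\delta$, then $u\in C([-T,T],G^{\sigma_0,s})$ and $\sigma(T)\le\sigma_0$. If $T>\delta$, then $\sigma(T)\le cT^{-p}<\sigma_*$. In both cases $u\in C([-T,T],G^{\sigma(T),s})$. \qed

\end{document}
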